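\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\fS}{{\mathfrak S}}

\title[Kaplansky's conjecture over nonarchimedean fields]{Kaplansky's conjecture over nonarchimedean fields}
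\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the analogue of Kaplansky's conjecture on the continuity of homomorphisms from $C(X,K)$ into Banach algebras, where $K$ is a nonarchimedean local field or $\CC_p$. Taken literally, the conjecture is false in ZFC. For homomorphisms that do not increase the spectral radius, a condition which is automatic over $\CC$, it is independent of ZFC. The main step is a nonarchimedean version of the Dales--Esterle embedding theorem, valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Kaplansky's conjecture says that every homomorphism from the algebra $C(X,\CC)$ of continuous functions on a compact space into a Banach algebra is continuous. By theorems of Dales, Esterle, Solovay and Woodin, it can be neither proved nor refuted in ZFC. Now let $K$ be a complete, non-trivially valued nonarchimedean field. The algebra $C(X,K)$ depends only on the Boolean algebra of clopen subsets of $X$, so we may take $X$ to be profinite. For local fields, T.\ Mihara \cite{Mihara} considered the following problem and gave a partial solution, which concerns embeddings with closed image.

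\begin{ques}\label{Question}
Let $X$ be a profinite space. Is every injective $K$-algebra homomorphism from $C(X,K)$ into a Banach $K$-algebra continuous?
\end{ques}

There are two ways to read this question. Write $\rho(b)=\lim\|b^n\|^{1/n}$ for the spectral radius, and call a homomorphism $\theta:C(X,K)\to B$ \textit{spectral} if
\begin{equation}\label{Spectral}
\rho(\theta(f))\leq\|f\|\qquad\textnormal{for all }f\in C(X,K).
\end{equation}
Over $\CC$ every homomorphism is spectral. Over $K$ every continuous homomorphism is, but \eqref{Spectral} is no longer automatic. So one may ask Question \ref{Question} for all homomorphisms, or only for the spectral ones. We answer both versions.

\begin{thm}\label{MainThm1}
Let $K$ be a nonarchimedean field and let $X$ be an infinite profinite space.
\begin{enumerate}
\item There is a discontinuous injective homomorphism from $C(X,K)$ into a commutative Banach $K$-algebra.
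\item Assume the continuum hypothesis, and that $K$ has cardinality $2^{\aleph_0}$. Then there is such a homomorphism which is moreover spectral.
\item If ZFC is consistent, then it is consistent with ZFC that, for all $K$ and $X$, every spectral homomorphism from $C(X,K)$ into a Banach $K$-algebra is continuous.
\end{enumerate}
\end{thm}

\noindent
Part (1) is elementary. Parts (2) and (3) follow from the next two results, which are theorems of ZFC.

\begin{thm}\label{MainThm2}
Let $D$ be a local domain containing $K$, with maximal ideal $\mm$ and $D=K\oplus\mm$. Assume that the transcendence degree of $D$ over $K$ is at most $\aleph_1$. Then there is an injective $K$-algebra homomorphism $\theta$ from $D$ into a commutative Banach $K$-algebra such that $\rho(\theta(a))=0$ for all $a\in\mm$.
\end{thm}

\begin{thm}\label{MainThm3}
If some $C(X,K)$ admits a discontinuous spectral homomorphism, then the following condition holds.
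\begin{enumerate}
\item[\textnormal{(W)}] There is a free ultrafilter $\cV$ on $\NN$ such that the ordered set $\prod_{n}\{0,\dots,n\}/\cV$ embeds into $\NN^{\NN}$, ordered by eventual strict domination.
\end{enumerate}
\end{thm}

\begin{ex}[cf.\ Example \ref{Norms}]
Local fields of any characteristic, and $\CC_p$, have cardinality $2^{\aleph_0}$. In particular, ZFC does not decide whether every spectral homomorphism from $C(\ZZ_p,\QQ_p)$ into a Banach $\QQ_p$-algebra is continuous.
\end{ex}

The overall plan of the proofs comes from the complex theory, which we review in Section \ref{History}. Two parts of that theory have to be replaced. First, the complex constructions take place in radical convolution algebras with contractive approximate identities, and over $K$ a nonzero algebra of quasinilpotent elements never has such an approximate identity (Remark \ref{NoCai}). We construct an operator on a space of entire functions which gives an approximate identity with norms \textit{tending} to $1$, and we show that this suffices. Second, in positive characteristic a henselian valued field may have immediate algebraic extensions, which Hensel's lemma cannot reach. We handle them by enlarging the Banach algebra.

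\section{Kaplansky's conjecture and automatic continuity}\label{History}

In 1949 I.\ Kaplansky \cite{KaplanskyNorms} proved that every algebra norm on $C(X,\CC)$ dominates the supremum norm. This raised the question whether the two norms must be equivalent. Bade--Curtis \cite{BadeCurtis} reduced it to a problem about homomorphisms into radical Banach algebras, and A.\ M.\ Sinclair \cite{Sinclair} showed that a counterexample yields a norm on the quotient of $C(X,\CC)$ by a non-maximal prime ideal. Under the continuum hypothesis such norms were constructed independently by H.\ G.\ Dales \cite{Dales} and J.\ Esterle \cite{Esterle1}, \cite{Esterle2}. An important precursor was G.\ R.\ Allan's embedding of $\CC[[T]]$ into a Banach algebra \cite{Allan}. The monograph \cite{DalesBook} gives a full account.
\medskip

Our proof of Theorem \ref{MainThm2} follows Esterle's strategy. We embed the positive cone of a value group into the multiplicative semigroup of a Banach algebra, extend the embedding to a valuation ring by transfinite induction, and use the Mittag-Leffler theorem at each step. The passage from a norm to an embedding of an ultrapower, in the proof of Theorem \ref{MainThm3}, is the idea of W.\ H.\ Woodin. Condition (W) is a special case of the condition that he derived from a discontinuous homomorphism over $\CC$. We use his consistency theorem as a black box.

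\begin{thm}[Woodin, see \cite{DalesWoodin}]\label{Woodin}
If ZFC is consistent, then so is ZFC together with Martin's axiom and the negation of \textnormal{(W)}.
\end{thm}

The negation of (W) also follows from the proper forcing axiom, see \cite{Todorcevic}. In the nonarchimedean setting, the closest earlier work known to us is \cite{Mihara}. The nonarchimedean form of the properties of separating spaces that we need in Section \ref{Criterion} is recorded by F.\ R\k{a}czka \cite{Raczka}.

\section{Algebraic preliminaries}\label{Algebra}

This section contains the valuation theory that we need. For the standard facts we refer to \cite{EnglerPrestel}.

\begin{lem}\label{Dominate}
Let $D=K\oplus\mm$ be a local domain, let $F$ be an algebraic closure of its field of fractions, and let $k$ be the algebraic closure of $K$ in $F$. There is a valuation ring $\cO\supset D$ of $F$ whose maximal ideal $\MM$ contains $\mm$ and satisfies $\cO=k\oplus\MM$.
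\end{lem}

\begin{proof}
By \cite[Theorem 5.21]{AM}, the map $D\to K\subset k$ extends to a homomorphism $\cO\to k$ with kernel $\MM$, for some valuation ring $\cO$ of $F$. As $\cO$ is integrally closed, it contains $k$. The resulting $K$-embedding $k\to k$ is bijective.
\end{proof}

For the rest of the section, $k\subset F$ are algebraically closed fields and $v$ is a valuation on $F$, written additively, whose ring satisfies $\cO=k\oplus\MM$. For an intermediate field $E$ we put
\[
\cO_E=\cO\cap E,\qquad\MM_E=\MM\cap E,\qquad\Gamma_E=v(E^\times).
\]
The group $\Gamma_E$ is countable if $E$ has countable transcendence degree over $k$. If $\Gamma_E$ is divisible, then every algebraic extension of $E$ has the same value group as $E$. We say that a subring $C\subset\cO_E$ \textit{localizes to} $\cO_E$ if every element of $\cO_E$ has the form $c/u$ with $c\in C$ and $u\in1+(C\cap\MM)$.

The first lemma is a form of Kaplansky's theory of pseudo-convergence \cite{KaplanskyFields}.

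\begin{lem}\label{Immediate}
Let $E$ be algebraically closed with $\Gamma_E$ countable. Let $x\in F\setminus E$ satisfy $v(x-c)\in\Gamma_E$ for all $c\in E$. Then $\Gamma_{E(x)}=\Gamma_E$, and there are $x_n\in\MM_{E(x)}$, transcendental over $E$, such that
\[
x_n=a_n+b_nx_{n+1}\qquad\textnormal{with }a_n,b_n\in\MM_E\setminus\{0\},
\]
and such that $C=\bigcup_n\cO_E[x_n]$ localizes to $\cO_{E(x)}$.
\end{lem}

\begin{proof}
If $v(x-c)=v(d)$ with $d\in E$, then $v(x-c-\lambda d)>v(x-c)$ for some $\lambda\in k$. So the countable set $\{v(x-c):c\in E\}$ has no largest element. Choose $c_n,d_n\in E$ such that the values $v(x-c_n)=v(d_n)$ are strictly increasing and cofinal in this set. Put
\[
x_n=\frac{x-c_{n+1}}{d_n},\qquad a_n=\frac{c_{n+2}-c_{n+1}}{d_n},\qquad b_n=\frac{d_{n+1}}{d_n}.
\]
All three elements have value $v(d_{n+1})-v(d_n)>0$, and $x_n=a_n+b_nx_{n+1}$.

Given $c\in E$, take $n$ with $v(d_n)>v(x-c)$. Then $v(c_{n+1}-c)=v(x-c)$, so
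\[
x-c=(c_{n+1}-c)(1+\varepsilon x_n),\qquad\varepsilon=d_n/(c_{n+1}-c)\in\MM_E.
\]
Polynomials over $E$ split into linear factors. Hence every nonzero element of $E(x)$ has the form $eu/u'$ with $e\in E$ and $u,u'\in1+(C\cap\MM)$. Both claims follow.
\end{proof}

\begin{lem}\label{NewValue}
Let $\Gamma_E$ be divisible, and let $y\in F^\times$ have value $\gamma\notin\Gamma_E$. Choose a homomorphism $\QQ\to F^\times$, $q\mapsto y^q$, with $y^1=y$, and put $E'=E(y^q:q\in\QQ)$. Then the $y^q$ are linearly independent over $E$, we have $\Gamma_{E'}=\Gamma_E\oplus\QQ\gamma$, and the ring
\[
C=\Big\{\sum_qa_qy^q:\ a_q\in E,\ v(a_q)+q\gamma\geq0\textnormal{ for all }q\Big\}
\]
of finite sums localizes to $\cO_{E'}$.
\end{lem}

\begin{proof}
The nonzero terms of a finite sum $\sum a_qy^q$ have distinct values. So, unless all terms vanish, the sum equals its term of least value times an element of $1+(C\cap\MM)$. Every element of $E'$ is a quotient of two such sums.
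\end{proof}

The henselization of $\cO_E$ is the valuation ring $\cO_{E^h}$ of an algebraic extension $E^h\subset F$ of $E$. Every local homomorphism from $\cO_E$ to a henselian local ring extends to $\cO_{E^h}$ (see \cite{Stacks}). Algebraic extensions of a henselian field are henselian, and their valuation rings are integral over its valuation ring.

\begin{lem}\label{FiniteExtension}
Let $E$ be henselian with $\Gamma_E$ countable, and let $E'\subset F$ be an extension of finite degree $r+1$. Then $\cO_{E'}$ is the union of an increasing sequence of $\cO_E$-subalgebras $C_n$, each of which has an $\cO_E$-basis $1,y_{n1},\dots,y_{nr}$ with all $y_{ni}\in\MM$.
\end{lem}

\begin{proof}
Every $\cO_E$-submodule of $E$ is countably generated, since $\Gamma_E$ is countable. Intersecting $\cO_{E'}$ with a complete flag of $E$-subspaces of $E'$, we see that $\cO_{E'}$ is a countably generated $\cO_E$-module. It is integral over $\cO_E$, so it is an increasing union of finite subalgebras $C_n$, and we may assume that each $C_n$ spans $E'$ over $E$. Since $C_n\cap E=\cO_E$, the module $C_n/\cO_E$ is finitely generated and torsion-free over a valuation ring, hence free. Lift a basis of it to $C_n$ and subtract suitable elements of $k$.
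\end{proof}

\section{Topological preliminaries}

Norms are ultrametric and satisfy $\|\lambda b\|=|\lambda|\|b\|$ for scalars $\lambda$. Algebras and homomorphisms are unital, and algebra norms are submultiplicative with $\|1\|=1$. We fix $\pi\in K$ with $0<|\pi|<1$. We let $k$ be an algebraic closure of $K$ and $\KK$ its completion, which is again algebraically closed \cite[Section 3.4.1]{BGR}.

An element $b$ is \textit{quasinilpotent} if $\rho(b)=0$. In a commutative Banach algebra $\rho$ is a submultiplicative ultrametric seminorm bounded by the norm. Thus the quasinilpotent elements form a closed ideal, and $1+b$ is invertible for each of them.

We will repeatedly use the following form of the Mittag-Leffler theorem (see \cite{EsterleML}).

\begin{thm}\label{ML}
Let $X_1\leftarrow X_2\leftarrow\cdots$ be continuous maps with dense images between nonempty completely metrizable spaces. Then $\varprojlim X_n\neq\emptyset$.
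\end{thm}

\begin{lem}\label{Hensel}
Let $I$ be a closed ideal of quasinilpotent elements in a commutative Banach $\KK$-algebra $B$. Then $k+I$ is a henselian local ring with maximal ideal $I$.
\end{lem}

\begin{proof}
The ring is local because $(1+b)^{-1}\in1+I$ for $b\in I$. We must lift simple roots of polynomials modulo $I$. After a translation and a division by a unit, the polynomial is $a_0+T+\sum_{i\geq2}a_iT^i$ with $a_0\in I$. Put $b_i=a_ia_0^{i-1}\in I$. Let $\Lambda$ be the closed subring generated by the unit ball of $B$ and the finitely many elements $\pi^{-1}b_i$. These elements are quasinilpotent, so $\Lambda$ is bounded. The map $z\mapsto-1-\sum_{i\geq2}b_iz^i$ preserves $\Lambda$ and turns congruences modulo $\pi^m\Lambda$ into congruences modulo $\pi^{m+1}\Lambda$. It therefore has a fixed point $z$, and $a_0z\in I$ is the required root.
\end{proof}

The next lemma lets us adjoin infinitely many integral elements without changing the norm.

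\begin{lem}\label{ExtendNorm}
Let $B$ be a commutative Banach $\KK$-algebra. Let $B_1\to B_2\to\cdots$ be commutative $B$-algebras, each finite and free as a $B$-module, with colimit $B_\infty$. Assume that there is a $B$-linear map $\varphi:B_\infty\to B$ with $\varphi(1)=1$. Then there is a commutative Banach $\KK$-algebra $B'$ containing $B$ isometrically, together with a $B$-algebra homomorphism $B_\infty\to B'$.
\end{lem}

\begin{proof}
Give $B_n$ the operator norm of its regular representation, with respect to the maximum norm in some basis. This algebra norm $\|\ \|_n$ is equivalent to the maximum norm. Hence the transition maps, and the maps $B_n\to B$ induced by $\varphi$, are bounded. Choose $n_1<n_2<\cdots$ and $y_j\in B_{n_j}$ whose images generate the $B$-algebra $B_\infty$.

We choose real numbers $r_j>\|y_j\|_{n_j}$ inductively so that
\begin{equation}\label{Monomials}
\|\varphi(y^\alpha)\|\leq r^\alpha\qquad\textnormal{for every multi-index }\alpha.
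\end{equation}
This holds for $\alpha=0$. Suppose that $r_1,\dots,r_{j-1}$ are chosen. For $i<j$ the sequence $\|y_i^m\|_{n_j}/r_i^m$ is bounded. So there is $c\geq1$ such that $\|\varphi(y^\alpha z)\|\leq c\,r^\alpha\|z\|_{n_j}$ for all $z\in B_{n_j}$ and all $\alpha$ supported in $\{1,\dots,j-1\}$. Take $r_j>c\|y_j\|_{n_j}$. Then $\|\varphi(y^\alpha y_j^m)\|\leq r^\alpha r_j^m$ for all $m\geq1$, which completes the induction.

Give $B[Y_1,Y_2,\dots]$ the norm $\|\sum b_\alpha Y^\alpha\|=\max\|b_\alpha\|r^\alpha$, and give $B_\infty$ the quotient seminorm for $Y_j\mapsto y_j$. By \eqref{Monomials} we have $\|\varphi(z)\|\leq\|z\|$ on $B_\infty$. For $b\in B$ this gives $\|b\|\leq\|b\cdot1\|\leq\|b\|$. Let $B'$ be the separated completion of $B_\infty$.
\end{proof}

\section{A quasinilpotent operator}\label{Operator}

In this section we construct the Banach algebra in which the induction starts.

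\begin{prop}\label{Resolvent}
There are a commutative Banach $\KK$-algebra $R$, a nonzero quasinilpotent element $t\in R$, a divisible subgroup $G\subset R^\times$ and a sequence $g_n\in G$ such that
\[
g_n\to t,\qquad\limsup_n\|tg_n^{-1}\|\leq1,\qquad(tg_n^{-1})\,t\to t.
\]
\end{prop}

\begin{proof}
\textit{Step 1. A space of entire functions.} Choose $\zeta_n\in\KK$ with $|\zeta_n|$ strictly increasing to infinity and $|\zeta_1|>1$. Choose $\kappa_n\in|\KK^\times|$ with $\kappa_n<1$ and $\kappa_n\to1$, and put
\[
\Delta_n=\{z\in\KK:|z-\zeta_n|\leq\kappa_n|\zeta_n|\}.
\]
For any integers $N_n\geq1$ the product $h(z)=\prod_n(1-z/\zeta_n)^{N_n}$ is a nonconstant entire function. On $\Delta_n$ we have
\[
|h(z)|\leq\kappa_n^{N_n}\prod_{m<n}|\zeta_n/\zeta_m|^{N_m}.
\]
Choose the $N_n$ inductively so that the right-hand side is at most $1$. Then the weight $\mu(z)=\max(1,|h(z)|)$ is bounded on bounded sets and equals $1$ on every $\Delta_n$. Let $V$ be the Banach space of entire functions $f$ over $\KK$ with
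\[
\|f\|=\sup_{z\in\KK}|f(z)|/\mu(z)<\infty.
\]

\noindent
\textit{Step 2. The operator.} Put $(tf)(z)=(f(z)-f(0))/z$. Let $f=\sum a_jz^j\in V$ be nonzero, let $r\in|\KK^\times|$, and put $M=\|f\|\sup_{|z|\leq r}\mu(z)$. The Cauchy estimates give $|a_j|\leq Mr^{-j}$. So $t^mf=\sum_{j\geq m}a_jz^{j-m}$ is bounded by $Mr^{-m}$ on the disc $|z|\leq r$. For $|z|>r$ we have
\[
|(t^mf)(z)|=\Big|\frac{f(z)}{z^m}-\sum_{j<m}a_jz^{j-m}\Big|\leq M\mu(z)r^{-m}.
\]
Thus $t$ is a bounded operator on $V$ with $\rho(t)\leq1/r$ for every $r$, and so it is quasinilpotent. It is nonzero because $h\in V$ and $th\neq0$.
\medskip

\noindent
\textit{Step 3. The resolvent.} Summing the Neumann series gives
\[
\big((1-\zeta t)^{-1}f\big)(z)=\frac{zf(z)-\zeta f(\zeta)}{z-\zeta}.
\]
Take $\zeta=\zeta_n$. If $z\notin\Delta_n$, then $|z-\zeta_n|\geq\kappa_n\max(|z|,|\zeta_n|)$. The quotient is then at most $\kappa_n^{-1}\max(|f(z)|,|f(\zeta_n)|)\leq\kappa_n^{-1}\mu(z)\|f\|$ in absolute value. On the disc $\Delta_n$, which has radius $\kappa_n|\zeta_n|$, the function $zf(z)$ is bounded by $|\zeta_n|\|f\|$. By the Cauchy estimates the quotient is bounded there by $\kappa_n^{-1}\|f\|$. Hence
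\[
\|(1-\zeta_nt)^{-1}\|\leq\kappa_n^{-1}.
\]
Let $R_0$ be the closed subalgebra of operators generated by $t$, and put $g_n=t-\zeta_n^{-1}\in R_0^\times$. Then $g_n\to t$, and $e_n=tg_n^{-1}=1-(1-\zeta_nt)^{-1}$ has norm at most $\kappa_n^{-1}$. Moreover $e_nt-t=\zeta_n^{-1}e_n\to0$.
\medskip

\noindent
\textit{Step 4. Roots.} Form a tower $R_0\subset R_1\subset\cdots$ with $R_{i+1}=R_i[Y]/(Y^{m_i}-u_i)$ and $u_i\in R_i^\times$, arranged so that every $g_n$ acquires a compatible system of $j!$-th roots for $j\geq1$. Taking constant terms defines an $R_0$-linear retraction of the union onto $R_0$. Lemma \ref{ExtendNorm} gives a Banach algebra $R$ containing $R_0$ isometrically, and a homomorphism $\bigoplus_n\QQ\to R^\times$ whose image contains every $g_n$. Let $G$ be this image.
\end{proof}

\begin{rmk}\label{NoCai}
The bound $\kappa_n^{-1}$ cannot be improved to $1$. If $e$ is quasinilpotent and $\|e\|\leq1$, then $(1-e)^{-1}=\sum e^m$ has norm at most $1$, so $\|eb-b\|\geq\|b\|$ for every $b$.
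\end{rmk}

We fix $R$, $t$ and $G$ from now on. For a commutative Banach algebra $B$ containing $R$ isometrically, let $I_B$ be the closure of $tB$. It is a closed ideal of quasinilpotent elements. Let $\Omega$ be the set of those $a\in I_R$ for which there is a sequence $g_n\in G$ with
\begin{equation}\label{Approx}
g_n\to a,\qquad\limsup_n\|ag_n^{-1}\|\leq1,\qquad(ag_n^{-1})\,t\to t.
\end{equation}

\begin{lem}\label{Omega}
The set $\Omega$ has the following properties.
\begin{enumerate}
\item We have $t\in\Omega$, $0\notin\Omega$, $G\Omega\subset\Omega$ and $\Omega\Omega\subset\Omega$.
\item The space $\Omega$ is completely metrizable.
\item If $a\in\Omega$ and $g_n$ satisfy \eqref{Approx}, then $ag_n^{-1}b\to b$ for all $b\in I_B$. In particular $aI_B$ is dense in $I_B$.
\item Every $G$-orbit in $\Omega$ is dense in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), multiply the approximating sequences. The bound in \eqref{Approx} is preserved under products because it equals $1$. For (2), note that $\Omega$ is the intersection of $I_R$ with the open sets
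\[
\bigcup_{g\in G}\Big\{a\in R:\ \|a-g\|<\tfrac1m,\ \ \|ag^{-1}\|<1+\tfrac1m,\ \ \|ag^{-1}t-t\|<\tfrac1m\Big\},\qquad m\geq1.
\]
The convergence in (3) holds on $tB$, and extends to $I_B$ since the sequence $ag_n^{-1}$ is bounded. For (4), let $a,b\in\Omega$. As $b$ is a limit of elements of $G$, each $ag_n^{-1}b$ lies in the closure of $Ga$. By (3), so does $b$.
\end{proof}

\section{Semigroups in $\Omega$}

We now show that the positive cone of a value group can be mapped into $\Omega$ one dimension at a time.

\begin{prop}\label{Semigroup}
Let $\Gamma'=\Gamma\oplus\QQ\gamma$ be a countable totally ordered $\QQ$-vector space, with $\gamma>0$. Every semigroup homomorphism $\sigma:\Gamma_{>0}\to\Omega$ extends to a semigroup homomorphism $\Gamma'_{>0}\to\Omega$.
\end{prop}

\begin{proof}
Put $\sigma(0)=1$. Choose a nondecreasing cofinal sequence $(\alpha_n)_{n\geq1}$ in $\{\alpha\in\Gamma:\alpha<\gamma\}$. Put
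\[
p_n=\frac{\gamma-\alpha_n}{n!},\qquad\varepsilon_n=\frac{\alpha_{n+1}-\alpha_n}{n!},\qquad\textnormal{so that}\quad p_n=\varepsilon_n+(n+1)p_{n+1}.
\]

\noindent
\textit{Case 1: $\gamma$ is larger than every element of $\Gamma$.} Here $\Gamma'_{\geq0}$ is the increasing union of the monoids $\Gamma_{\geq0}\oplus\NN p_n$. So it suffices to find $u_n\in\Omega$ with $u_n=\sigma(\varepsilon_n)u_{n+1}^{n+1}$, and to send $p_n$ to $u_n$. The map $u\mapsto\sigma(\varepsilon_n)u^{n+1}$ from $\Omega$ to itself is continuous. Its image contains a $G$-orbit, because $G$ is divisible, and is therefore dense. Theorem \ref{ML} provides the $u_n$.
\medskip

\noindent
\textit{Case 2: the set $\{\beta\in\Gamma:\beta>\gamma\}$ is nonempty.} Choose a nonincreasing coinitial sequence $\beta_n$ in this set, and put
\[
p'_n=\frac{\beta_n-\gamma}{n!},\qquad\varepsilon'_n=\frac{\beta_n-\beta_{n+1}}{n!},\qquad\delta_n=p_n+p'_n\in\Gamma_{>0}.
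\]
Then $p'_n=\varepsilon'_n+(n+1)p'_{n+1}$ and $\delta_n=\varepsilon_n+\varepsilon'_n+(n+1)\delta_{n+1}$.

Let $P_n$ be the monoid generated by $\Gamma_{\geq0}$, $p_n$ and $p'_n$. Each of its elements is uniquely of the form $\delta+ip_n+jp'_n$ with $\delta\in\Gamma_{\geq0}$, $i,j\in\NN$ and $ij=0$. So $P_n$ is obtained from $\Gamma_{\geq0}$ by adjoining two generators subject to the single relation $p_n+p'_n=\delta_n$. The $P_n$ increase, and their union is $\Gamma'_{\geq0}$. Indeed, if $\delta+q\gamma>0$ with $q>0$, then for large $n$ we have $\delta+q\alpha_n\geq0$ and $qn!\in\NN$, and
\[
\delta+q\gamma=(\delta+q\alpha_n)+qn!\,p_n.
\]
The case $q<0$ is the same with $\beta_n$ and $p'_n$. It therefore suffices to find $u_n,u'_n\in\Omega$ with
\begin{equation}\label{System}
u_nu'_n=\sigma(\delta_n),\qquad u_n=\sigma(\varepsilon_n)u_{n+1}^{n+1},\qquad u'_n=\sigma(\varepsilon'_n)(u'_{n+1})^{n+1}.
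\end{equation}

Let $G$ act on $\Omega\times\Omega$ by $g(u,u')=(gu,g^{-1}u')$. For $\eta\in\Gamma$ with $0<\eta<\delta_n$, consider the point
\[
z_n(\eta)=\big(\sigma(\eta),\sigma(\delta_n-\eta)\big).
\]
For fixed $n$, all these points have the same orbit closure. To see this, let $\eta<\eta'$, put $a=\sigma(\eta'-\eta)$, and choose $g_j\in G$ as in \eqref{Approx} for $a$. By Lemma \ref{Omega}~(3),
\begin{align*}
g_j\,z_n(\eta)&=\big(g_j\sigma(\eta),\ ag_j^{-1}\sigma(\delta_n-\eta')\big)\longrightarrow z_n(\eta'),\\
g_j^{-1}z_n(\eta')&=\big(ag_j^{-1}\sigma(\eta),\ g_j\sigma(\delta_n-\eta')\big)\longrightarrow z_n(\eta).
\end{align*}
Let $X_n$ be this common orbit closure in $\Omega\times\Omega$. It is nonempty and completely metrizable, and $uu'=\sigma(\delta_n)$ on it. The continuous map
\[
(u,u')\longmapsto\big(\sigma(\varepsilon_n)u^{n+1},\ \sigma(\varepsilon'_n)(u')^{n+1}\big)
\]
sends $g\,z_{n+1}(\eta)$ to $g^{n+1}z_n(\varepsilon_n+(n+1)\eta)$. So it maps $X_{n+1}$ into $X_n$, and since $G$ is divisible the image contains a dense orbit. Theorem \ref{ML} now gives a solution of \eqref{System}.
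\end{proof}

\section{Embedding valuation rings}

In this section we prove Theorem \ref{MainThm2}. We use the notation of Section \ref{Algebra}, with $k$ the algebraic closure of $K$.

\begin{prop}\label{Embedding}
Assume that $F$ has transcendence degree at most $\aleph_1$ over $k$, or that $\Gamma_F$ is countable. Then there is an injective $k$-algebra homomorphism from $\cO$ into a commutative Banach $\KK$-algebra which sends $\MM$ to quasinilpotent elements.
\end{prop}

An \textit{admissible triple} $(B,s,\theta)$ for an intermediate field $E$ consists of
\begin{enumerate}
\item a commutative Banach $\KK$-algebra $B$ containing $R$ isometrically,
\item a homomorphism $s:\Gamma_E\to E^\times$ with $v(s(\delta))=\delta$ for all $\delta$,
\item a $k$-algebra homomorphism $\theta:\cO_E\to B$ with $\theta(s(\delta))\in\Omega$ for all $\delta>0$.
\end{enumerate}
An admissible triple $(B',s',\theta')$ for $E'\supset E$ \textit{extends} $(B,s,\theta)$ if $B'$ contains $B$ isometrically and $s',\theta'$ extend $s,\theta$. A chain of extensions has a common extension, obtained by taking unions and completing the union of the Banach algebras.

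Every nonzero $a\in\MM_E$ is a unit of $\cO_E$ times $s(v(a))$. So Lemma \ref{Omega} gives
\begin{equation}\label{Dense}
0\neq\theta(a)\in I_B,\qquad\theta(a)I_B\textnormal{ is dense in }I_B\qquad(a\in\MM_E\setminus\{0\}).
\end{equation}
In particular $\theta$ is injective and sends $\MM_E$ to quasinilpotent elements. Note also that if $\Gamma_{E'}=\Gamma_E$, then any extension of $\theta$ to a homomorphism $\cO_{E'}\to B'$ is admissible with the same $s$.

\begin{lem}\label{StepAlgebraic}
If $\Gamma_E$ is countable and divisible, then every admissible triple for $E$ extends to the algebraic closure of $E$ in $F$.
\end{lem}

\begin{proof}
All algebraic extensions of $E$ have value group $\Gamma_E$, so we only need to extend $\theta$. By \eqref{Dense} and Lemma \ref{Hensel}, $\theta$ is a local homomorphism into the henselian ring $k+I_B$. It therefore extends to $\cO_{E^h}$. By transfinite induction, it remains to extend $\theta$ from a henselian field $E$ to a finite extension $E'$.

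Let $C_n$ and $y_{ni}$ be as in Lemma \ref{FiniteExtension}, and regard $B$ as an $\cO_E$-algebra through $\theta$. We have
\[
y_{ni}=a_{ni}+\sum_{j=1}^rb_{nij}\,y_{n+1,j},\qquad a_{ni}\in\MM_E,\quad b_{nij}\in\cO_E,
\]
and $d_n=\det(b_{nij})_{i,j}$ is nonzero. Consider the continuous maps
\[
I_B^{\,r}\to I_B^{\,r},\qquad(\xi_j)_j\longmapsto\Big(\theta(a_{ni})+\sum_j\theta(b_{nij})\xi_j\Big)_i.
\]
By Cramer's rule, the image of the $n$-th map contains a translate of $\theta(d_n)I_B^{\,r}$. This is dense, by \eqref{Dense} or because $d_n$ is a unit. Theorem \ref{ML} gives a compatible sequence $(\xi_{ni})_i\in I_B^{\,r}$. Sending $1\mapsto1$ and $y_{ni}\mapsto\xi_{ni}$ then defines an $\cO_E$-linear map $\cO_{E'}\to B$. It induces a $B$-linear map
\[
\varphi:B\otimes_{\cO_E}\cO_{E'}=\varinjlim_n\,B\otimes_{\cO_E}C_n\longrightarrow B,\qquad\varphi(1)=1.
\]
By Lemma \ref{ExtendNorm} we obtain a Banach algebra $B'$ containing $B$ isometrically and a homomorphism $\cO_{E'}\to B\otimes_{\cO_E}\cO_{E'}\to B'$ extending $\theta$.
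\end{proof}

\begin{lem}\label{StepTranscendental}
Let $E$ be algebraically closed with $\Gamma_E$ countable, and let $x\in F\setminus E$. Then every admissible triple for $E$ extends to the algebraic closure of $E(x)$ in $F$.
\end{lem}

\begin{proof}
By Lemma \ref{StepAlgebraic} it is enough to extend the triple to some algebraic extension $E'$ of $E(x)$ with divisible value group. We keep the same $B$. We will define a homomorphism $\theta'$ extending $\theta$ on a ring $C$ that localizes to $\cO_{E'}$, in such a way that $\theta'(C\cap\MM)\subset I_B$. Since the elements of $1+I_B$ are invertible, $\theta'$ then extends to $\cO_{E'}$.
\medskip

\noindent
\textit{Case 1: $v(x-c)\in\Gamma_E$ for all $c\in E$.} Take $E'=E(x)$ and use Lemma \ref{Immediate}. By \eqref{Dense}, each map $\xi\mapsto\theta(a_n)+\theta(b_n)\xi$ from $I_B$ to itself has dense image. Theorem \ref{ML} gives $\xi_n\in I_B$ with $\xi_n=\theta(a_n)+\theta(b_n)\xi_{n+1}$. Each $\cO_E[x_n]$ is a polynomial ring, so $x_n\mapsto\xi_n$ defines $\theta'$ on $C$. An element of $C\cap\MM$ is a polynomial in some $x_n$ with constant term in $\MM_E$, and is therefore sent to $I_B$.
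\medskip

\noindent
\textit{Case 2: $v(x-c)\notin\Gamma_E$ for some $c\in E$.} Choose $y=(x-c)^{\pm1}$ with $\gamma=v(y)>0$, and take $E'$ and $C$ as in Lemma \ref{NewValue}. Put $s'(\delta+q\gamma)=s(\delta)y^q$. By Proposition \ref{Semigroup}, the map $\theta\circ s$ extends to a monoid homomorphism $\sigma:(\Gamma_{E'})_{\geq0}\to\Omega\cup\{1\}$ which sends positive elements to $\Omega$. For a monomial $ay^q\in C$ put
\[
\theta'(ay^q)=\theta\big(a/s(\delta)\big)\,\sigma(\delta+q\gamma),
\]
where $\delta\in\Gamma_E$ satisfies $\delta\leq v(a)$ and $\delta+q\gamma\geq0$. Such a $\delta$ exists, since for $a\neq0$ we may take $v(a)$. The result does not depend on $\delta$, because $\sigma(\delta'+q\gamma)=\theta(s(\delta'-\delta))\sigma(\delta+q\gamma)$ for $\delta'\geq\delta$. The formula is multiplicative, and using a common $\delta$ shows that it is additive in $a$. So it defines a ring homomorphism on $C$ that extends $\theta$. Monomials of positive value are sent to $I_B$, whence $\theta'(C\cap\MM)\subset I_B$. Finally $\theta'\circ s'=\sigma$ on nonnegative elements, so the new triple is admissible.
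\end{proof}

\begin{proof}[Proof of Proposition \ref{Embedding}]
Enumerate a transcendence basis of $F$ over $k$ as $(x_\alpha)_{\alpha<\lambda}$, where $\lambda$ is its cardinality. Let $E_\alpha$ be the algebraic closure of $k(x_\beta:\beta<\alpha)$ in $F$. Under either hypothesis $\Gamma_{E_\alpha}$ is countable for every $\alpha<\lambda$. The inclusion $k\subset R$ gives an admissible triple for $E_0=k$. Extend it by Lemma \ref{StepTranscendental} at successor stages and by taking unions at limit stages. We reach an admissible triple for $E_\lambda=F$, and \eqref{Dense} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm2}]
Choose $\cO\supset D$ by Lemma \ref{Dominate}, and restrict to $D$ the homomorphism given by Proposition \ref{Embedding}.
\end{proof}

\section{Discontinuous homomorphisms}

We can now prove the first two parts of Theorem \ref{MainThm1}. Put $A=C(X,K)$, and for $x\in X$ let $\mm_x$ be the ideal of functions vanishing at $x$.

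Since $X$ is infinite and profinite, it contains pairwise disjoint nonempty clopen sets $U_0,U_1,\dots$. Choose points $x_n\in U_n$ and a free ultrafilter $\cU$ on $\NN$, and let $x=\lim_{\cU}x_n$. The ideal
\[
\pp=\big\{f\in A:\{n:f(x_n)=0\}\in\cU\big\}
\]
is prime and contained in $\mm_x$. It is not closed, since it contains the partial sums of the series $\sum_n\pi^n1_{U_n}$ but not its sum. If $f(x)\neq0$, then $f$ is invertible on a clopen neighbourhood of $x$, hence invertible modulo $\pp$. Thus $D=A/\pp$ is a local domain with maximal ideal $\mm_x/\pp$ and residue field $K$. It embeds into $K^{\NN}/\cU$, so its cardinality is at most $|K|^{\aleph_0}$.

Suppose that $D$ is embedded in a commutative Banach $K$-algebra $B$. The resulting map $\theta:A\to B$ has kernel $\pp$, so it is discontinuous. Hence
\[
A\to A\times B,\qquad f\mapsto(f,\theta(f))
\]
is a discontinuous injective homomorphism, and it is spectral if $\theta$ is.

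\begin{proof}[Proof of Theorem \ref{MainThm1} (1)]
The absolute value of $K$ extends to the fraction field of $D$: use the Gauss norm on the subfield generated by a transcendence basis, and extend it to the remaining algebraic extension. Let $B$ be the completion of this valued field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm1} (2)]
Under the hypotheses, $D$ has cardinality at most $2^{\aleph_0}=\aleph_1$. Take the embedding given by Theorem \ref{MainThm2}. Then $\theta(f)-f(x)$ is quasinilpotent for every $f\in A$, so $\rho(\theta(f))=|f(x)|\leq\|f\|$.
\end{proof}

\section{A criterion for automatic continuity}\label{Criterion}

In this section we prove Theorem \ref{MainThm3}. Together with Theorem \ref{Woodin}, it gives Theorem \ref{MainThm1}~(3). Let $K$ and $X$ be arbitrary, put $A=C(X,K)$, and let $\theta:A\to B$ be a discontinuous spectral homomorphism. Replacing $B$ by the closure of the image, we may assume that $B$ is commutative and that $\theta(A)$ is dense. The \textit{separating space}
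\[
\fS=\{b\in B:\textnormal{there are }f_n\to0\textnormal{ in }A\textnormal{ with }\theta(f_n)\to b\}
\]
is then a closed ideal of $B$. For a continuous linear map $Q$ from $B$ to a Banach space,
\begin{equation}\label{Separating}
Q\theta\textnormal{ is continuous}\iff Q(\fS)=0.
\end{equation}
This is a standard consequence of the closed graph theorem; see \cite[Lemma 6.2]{Raczka} for the nonarchimedean case. In particular $\fS\neq0$. For $a\in A$ let $\fS_a$ be the closure of $\theta(a)\fS$, so that $\fS_{ab}\subset\fS_a$.

The next statement comes from the stability lemma of Jewell--Sinclair \cite{JewellSinclair} (see also \cite[Lemma 6.4]{Raczka}). We include the short proof.

\begin{lem}\label{Stability}
There is $c\in A$ such that $\fS_c\neq0$ and, for every $a\in A$, the space $\fS_{ca}$ is either $\fS_c$ or $0$.
\end{lem}

\begin{proof}
Otherwise there are $a_n\in A$ of norm at most $1$ such that, with $c_n=a_1\cdots a_n$, the spaces $\fS_{c_n}$ strictly decrease. Let $Q_n:B\to B/\fS_{c_{n+1}}$ be the quotient map. By \eqref{Separating}, the map $f\mapsto Q_n\theta(c_{n+1}f)$ is bounded, say by $M_n\geq1$, while $f\mapsto Q_n\theta(c_nf)$ is unbounded. Choose $f_n\in A$ inductively so that $\|f_n\|\leq2^{-n}$, $\|f_n\|\leq1/M_m$ for all $m<n$, and
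\[
\|Q_n\theta(c_nf_n)\|>\max\Big(n,\ \Big\|\theta\Big(\sum_{m<n}c_mf_m\Big)\Big\|\Big).
\]
Put $f=\sum_{m\geq1}c_mf_m$. The tail $\sum_{m>n}c_mf_m$ is $c_{n+1}$ times an element of norm at most $1/M_n$, so its image under $Q_n\theta$ has norm at most $1$. Hence $\|\theta(f)\|\geq\|Q_n\theta(f)\|>n$ for every $n$, which is absurd.
\end{proof}

\begin{prop}\label{NormedQuotient}
There are a point $x\in X$, a prime ideal $\pp\subsetneq\mm_x$ and an algebra norm on $A/\pp$ such that $\pp$ contains all functions vanishing near $x$ and every element of $\mm_x/\pp$ is quasinilpotent.
\end{prop}

\begin{proof}
Take $c$ as in Lemma \ref{Stability}, and put $Y=\fS_c$ and $\pp=\{a\in A:\theta(a)Y=0\}$. If $a\notin\pp$, then $\theta(a)Y$ is dense in $Y\neq0$. So $\pp$ is prime. The operator norm of $\theta(a)$ on $Y$ defines an algebra norm on $A/\pp$, which is at most $\|\theta(a)\|$.
\medskip

\noindent
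\textit{Step 1. The point $x$.} The clopen sets $U$ with $1_U\notin\pp$ form an ultrafilter of clopen sets. So they are the clopen neighbourhoods of a point $x$, and $1_U\equiv1$ modulo $\pp$ for each of them. Thus $\pp$ contains all functions vanishing near $x$. Every function outside $\mm_x$ is invertible modulo $\pp$, so $\pp\subset\mm_x$.
\medskip

\noindent
\textit{Step 2. Quasinilpotence.} Let $a\in\mm_x$ and let $U$ be a clopen neighbourhood of $x$. Then $a\equiv a1_U$ modulo $\pp$. As $\theta$ is spectral, the spectral radius of $a$ in $A/\pp$ is at most $\rho(\theta(a1_U))\leq\|a1_U\|$. This tends to $0$ as $U$ shrinks.
\medskip

\noindent
\textit{Step 3. $\pp\neq\mm_x$.} Suppose that $\pp=\mm_x$. By \eqref{Separating}, the map $f\mapsto\theta(caf)$ is then continuous for every $a\in\mm_x$. Let $f_n\to0$ in $\mm_x$. The function $\psi=\max_n|f_n|$ is continuous, vanishes at $x$, and is locally constant where it is nonzero. Define $a=\pi^j$ on the set $\{|\pi|^{2j+2}<\psi\leq|\pi|^{2j}\}$ for each $j\in\ZZ$, and $a=0$ where $\psi=0$. Then
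\[
\psi^{1/2}\leq|a|\leq|\pi|^{-1}\psi^{1/2},
\]
so $a\in\mm_x$. The functions $h_n=f_n/a$, extended by zero, satisfy $|h_n|\leq|f_n|^{1/2}$. They are therefore continuous and tend to $0$. Hence $\theta(cf_n)=\theta(cah_n)\to0$. This shows that $f\mapsto\theta(cf)$ is continuous on $\mm_x$, and so on $A=K\oplus\mm_x$. By \eqref{Separating} we get $Y=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm3}]
Take $x$ and $\pp$ as in Proposition \ref{NormedQuotient}, and write $\|\ \|_{\pp}$ for the norm on $A/\pp$. Choose $f\in\mm_x\setminus\pp$ with $\|f\|\leq1$. The clopen sets
\[
U_n=\{|\pi|^{(n+1)^2}<|f|\leq|\pi|^{n^2}\},\qquad n\in\NN,
\]
partition $\{f\neq0\}$. So $\iota(c)=\sum_nc_n1_{U_n}$ defines a linear and multiplicative map from null sequences in $K$ to $\mm_x$. Let $q=(\pi^{n^2})_n$. The function equal to $f^2/\pi^{n^2}$ on each $U_n$, and to zero elsewhere, is dominated by $|f|$ and hence continuous. Thus $\iota(q)$ divides $f^2$, and $\iota(q)\notin\pp$.
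\medskip

\noindent
\textit{Step 1. The ultrafilter.} Call $S\subset\NN$ \textit{negligible} if $\iota(q1_S)\in\pp$. If $c$ is a null sequence supported in a negligible set $S$, then $\iota(c)\iota(q)=\iota(c)\iota(q1_S)\in\pp$, and so $\iota(c)\in\pp$. It follows that the negligible sets are closed under subsets and finite unions. Finite sets are negligible, since the corresponding functions vanish near $x$. The elements $\iota(q1_S)$ and $\iota(q1_{\NN\setminus S})$ have product $0$ and sum $\iota(q)$, so exactly one of them lies in $\pp$. Hence the complements of negligible sets form a free ultrafilter $\cV$.
\medskip

\noindent
\textit{Step 2. A chain in $A/\pp$.} For $h\in\prod_n\{0,\dots,n\}$, let $z_h\in\mm_x/\pp$ be the class of
\[
\iota\big((\pi^{n(1+h(n))})_n\big).
\]
By Step 1 it depends only on the class of $h$ modulo $\cV$. Since $3n^2-n(1+h(n))\geq n^2$, it divides $\iota(q)^3$, so $z_h\neq0$. Suppose that $S=\{n:h(n)<h'(n)\}$ belongs to $\cV$. The sequence equal to $\pi^{n(h'(n)-h(n))}$ on $S$ and to zero elsewhere is null. Therefore $z_{h'}=z_hm$ for some $m\in\mm_x/\pp$.
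\medskip

\noindent
\textit{Step 3. The embedding.} As $A/\pp$ is a normed domain, $\tau_h(j)=-\log\|z_h^j\|_{\pp}$ is finite for every $j$. It tends to infinity because $z_h$ is quasinilpotent. For $h<h'$ modulo $\cV$ and $m$ as in Step 2, we have
\[
\tau_{h'}(j)-\tau_h(j)\geq-\log\|m^j\|_{\pp}\longrightarrow\infty.
\]
So $h\mapsto\max(0,\lfloor\tau_h\rfloor)$ is the embedding required by (W).
\end{proof}

\section{Examples}

We close with some consequences, and with one limitation of our results.

\begin{ex}[Norms on $C(X,K)$]\label{Norms}
If $\theta$ is a discontinuous spectral homomorphism, then $\max(\|f\|,\|\theta(f)\|)$ is an algebra norm on $C(X,K)$ which is not equivalent to the supremum norm but has the same spectral radius. Conversely, such a norm dominates the supremum norm, and the map to its completion is a discontinuous spectral homomorphism. So for a local field $K$ and an infinite profinite space $X$, the existence of such a norm is independent of ZFC.
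\end{ex}

\begin{ex}[Berkovich spectra]
In a commutative Banach algebra, $\rho$ is the maximum of the bounded multiplicative seminorms \cite[Theorem 1.3.1]{Berkovich}. So a homomorphism $\theta:C(X,K)\to B$ with dense image is spectral if and only if $\chi\theta$ is continuous for every continuous homomorphism $\chi$ from $B$ to a complete valued extension of $K$. Thus, when (W) fails, every discontinuous homomorphism from $C(X,K)$ is detected by a discontinuous homomorphism into a valued field. Under the continuum hypothesis this is false for local fields.
\end{ex}

\begin{ex}[Formal power series]
Let $F$ be an algebraic closure of $K(\!(T)\!)$ with the $T$-adic valuation. Its value group is $\QQ$, so Proposition \ref{Embedding} applies. For every $K$, and without any set-theoretic hypothesis, $K[[T]]$ therefore embeds into a Banach $K$-algebra in such a way that $T$ becomes quasinilpotent. This is the nonarchimedean counterpart of Allan's theorem \cite{Allan}.
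\end{ex}

\begin{ex}[Large fields]
Parts (1) and (3) of Theorem \ref{MainThm1} hold for every $K$. Part (2) covers $\QQ_p$, $\FF_q(\!(T)\!)$, $\CC_p$ and, more generally, every $K$ with a countable dense subset. If the cardinality of $K$ exceeds $2^{\aleph_0}$, our argument does not bound the transcendence degree of $C(X,K)/\pp$ by $\aleph_1$. We do not know whether part (2) holds for such fields.
\end{ex}

\end{document}
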